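# Singularities of the large-$j$ expansion of the 1-5 Pachner move: exact exponents and a logarithmic enhancement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the Lorentzian EPRL amplitude of the 1-5 Pachner move depends on the bulk vertex in the limits where it was numerically found to be large. The results hold for every boundary 4-simplex with spacelike tetrahedra and every Immirzi parameter $\gamma>0$. When a 4-volume $V_1$ shrinks, the $r$-th coefficient of the large-$j$ expansion grows as $V_1^{-1/2-3r}$, and we find the leading term of its ratio to the zeroth coefficient in closed form. At distance $\rho$ from a null tetrahedron it behaves as $\rho^{1/2-2r}$, and the non-integrable next-to-leading term can be removed by holding a different combination of spins fixed. We also prove that the leading order is not integrable over the bulk vertex. The cause is a crossing of two critical manifolds at the boundary triangles, which enhances the local contribution to the amplitude by $\ln\lambda$, where $\lambda$ is the scale of the spins.

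## I. Overview

In the Lorentzian Engle-Pereira-Rovelli-Livine (EPRL) model [1], the large-spin behavior of an amplitude is governed by the critical points of an action, and the nondegenerate ones describe Regge geometries [2,3]. The 1-5 Pachner move is the simplest complex with a bulk vertex. Every position $x$ of this vertex gives the same flat geometry, so the critical points form a four-dimensional family. Following [4], one holds four spins fixed and expands the remaining integral in $1/\lambda$. The coefficients $Z_0(x),Z_1(x),\dots$ must then be integrated over $x$.

Li, Han, Liu, Song and Qu [5] computed $Z_0$ and $Z_1$ numerically for one boundary and $\gamma=0.1$, using the method of [6]. They found that both are large when one 4-volume is small, or when the standard deviation $SD_V$ of the five 4-volumes is large. A nearly null tetrahedron enhances only $Z_1$. Along one line their fits gave the exponent $0.50008$ for the leading order and $-1.55013$ for the corrected amplitude. They left open whether the integral over $x$ exists, and noted that their sampling hints that it might.

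Other work does not cover these limits. The Hessian of a single nondegenerate 4-simplex is invertible [7]. The recent effective action of [8], tested on the 1-5 move in [9], is an expansion around one nondegenerate background. In Regge calculus the move has been studied at one loop [10,11] and for long bulk edges [12]. The divergence studies [13,14] concern large bulk spins, whereas the spins below stay bounded in units of $\lambda$.

We prove the following behavior, where $\asymp$ means bounded above and below by constant multiples.

| Limit | $\lvert Z_0\rvert$ | $\lvert Z_r/Z_0\rvert$ |
|---|---|---|
| one 4-volume $V_1\to0$ | $\asymp V_1^{-1/2}$ | $\asymp V_1^{-3r}$, explicit coefficient |
| distance $d\to0$ from a boundary triangle | $\asymp d^{-2}$ | |
| distance $d\to0$ from a boundary edge | $\gtrsim d^{-3}$ | |
| distance $d\to0$ from a boundary vertex (maximal $SD_V$) | $\gtrsim d^{-7/2}$ | |
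| distance $\rho\to0$ from a null tetrahedron | $\asymp\rho^{1/2}$ | $\asymp\rho^{-2r}$ with the fixed spins of [5] |

Triangles have codimension two, so the second row answers the integrability question negatively.

Section II sets up the integral and its linearized critical equations. Section III proves the results, and Section IV summarizes them and their limits.

## II. Theoretical Background

### A. The spinfoam integral

Let $P_1,\dots,P_5$ span a Lorentzian 4-simplex of volume $V$ with spacelike tetrahedra. Let $v_k$ be the 4-simplex obtained by replacing $P_k$ with the bulk vertex $P_6=x$. The index $0$ denotes the exterior. For $I,J,K\in\{0,\dots,5\}$, the tetrahedron between $v_I$ and $v_J$ is $e_{IJ}$, and the triangle where $v_I,v_J,v_K$ meet is $f_{IJK}$.

We identify a vector $N$ with the Hermitian matrix $N^0+\vec N\cdot\vec\sigma$. Bivectors are identified with $\mathfrak{sl}(2,\mathbb C)$ by $e_0\wedge\vec r\mapsto\vec r\cdot\vec\sigma$ and $\vec r\wedge\vec r\,'\mapsto i(\vec r\times\vec r\,')\cdot\vec\sigma$, and we write $b\cdot b'=\frac12\operatorname{tr}(bb')$. The plane of a unit bivector $b$ contains $N$ exactly when $bN$ is Hermitian. If two such planes contain the same timelike vector, then $b\cdot b'$ is real.

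For an internal tetrahedron $e=e_{kl}$ we replace the two group elements by the SU(2)-invariant variables
$$N_e=g_{ke}g_{ke}^\dagger,\qquad G_e=g_{le}g_{ke}^{-1}.$$
The normal of $e$ is $N_{ke}=N_e$ in $v_k$ and $N_{le}=G_eN_eG_e^\dagger$ in $v_l$. Define
$$F(N;z,y)=2\ln z^\dagger Ny-(1-i\gamma)\ln z^\dagger Nz-(1+i\gamma)\ln y^\dagger Ny. \tag{1}$$
Up to an imaginary constant, the action of [5] is
$$S=\sum_fj_f\sum_{e\supset f}F_{ef}.$$
If the face dual to $f$ runs from $v_k$ to $v_l$, we put $\kappa_f=1$ and $F_{ef}=F(N_e;z_{kf},G_e^\dagger z_{lf})$. Otherwise $\kappa_f=-1$ and $F_{ef}$ is the complex conjugate. For a boundary tetrahedron, $N_e$ is gauge fixed, $G_e=1$, and the exterior spinor $z_{0f}$ is boundary data.

As in [5], we keep the zero mode of the Poisson summation. Dropping a constant and a power of $\lambda$, the amplitude is an integral $\int u\,e^{\lambda S}$ over 200 real variables, with measure
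$$\prod_{f\text{ internal}}\Big(j_f+\frac1{2\lambda}\Big)^4dj_f\prod_{e\text{ internal}}dN_e\,dG_e\prod_{(v,f)}d^2z_{vf}\prod_{(v,e,f)}\frac1{z_{vf}^\dagger N_{ve}z_{vf}}. \tag{2}$$

Write $y=cz+\mu$ with $z^\dagger N\mu=0$. Then
$$F=2i\operatorname{Im}[(1-i\gamma)\ln c]-(1+i\gamma)\ln\Big(1+\frac{\mu^\dagger N\mu}{|c|^2z^\dagger Nz}\Big). \tag{3}$$
Hence $\operatorname{Re}S\le0$. Put $b_{vef}=2N_{ve}z_{vf}z_{vf}^\dagger/(z_{vf}^\dagger N_{ve}z_{vf})-1$. Differentiating (3) gives the conditions for a real critical point:

- **(R)** Every $\mu$ vanishes. Thus $G_e$ carries the bivectors of $e$ from one side to the other.
- **(Z)** The two tetrahedra of $v$ that contain $f$ give the same $b_{vef}$. This comes from varying $z_{vf}$.
- **(C)** $\sum_f\kappa_fj_fb_{vef}=0$ for each tetrahedron. This comes from varying $G_e$.
- **(J)** $\sum_eF_{ef}=0$ for each internal triangle. This comes from varying $j_f$.

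Varying $N_e$ gives nothing more once (R) holds.

### B. Flat critical points and expansion coefficients

Let $a_k$ be the barycentric coordinates of $x$, so that $v_k$ has volume $V_k=a_kV$. Put $n_k=\nabla a_k$, $a_0=-1$, $n_0=0$ and $\hat n_I=n_I/a_I$. The normal of $e_{IJ}$ is along
$$\nu_{IJ}=a_Jn_I-a_In_J.$$
We call $x$ *admissible* if all $a_k>0$ and all $\nu_{IJ}$ are timelike. The $n_k$ are timelike, so $x$ is admissible whenever $a_1\ll\dots\ll a_5$, in any ordering of the indices. Admissible points therefore come arbitrarily close to every face of the boundary.

The bivector
$$B_{IJK}=\frac{12V}{\gamma}\,(a_K\,n_I\wedge n_J+a_I\,n_J\wedge n_K+a_J\,n_K\wedge n_I) \tag{4}$$
spans the normal plane of $f_{IJK}$, and its norm is the area divided by $\gamma$. It satisfies $\sum_KB_{IJK}=0$.

For the dual face oriented as $I\to J\to K$, write $B_{IJK}=j_fb_f$ with $b_f^2=1$, and choose $z_f$ with $z_f^\dagger b_f=z_f^\dagger$. Then $G_e=1$, $N_{e_{IJ}}\propto\nu_{IJ}$, $z_{vf}=z_f$ solves all four conditions, with $S=0$. These points form the critical manifold $\mathcal C$, on which all five 4-simplices have the same orientation, as in [5]. Around $\mathcal C$, with $\delta G_e=\omega_e$, condition (J) linearizes to
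$$\operatorname{Im}[(1+i\gamma)\,\Omega_f\cdot b_f]=0, \tag{5}$$
where $\Omega_f$ is the oriented sum of the $\omega_e$ around $f$.

A *slicing* is a set $\Phi$ of four functions of the integration variables. It is *regular* where it restricts to coordinates on $\mathcal C$. A *spin slicing* consists of linear combinations of spins. The one used in [5] fixes the spins of the triangles $P_kP_5P_6$, $k\le4$. Stationary phase on a slice [15, Theorem 7.7.5] defines the coefficients:
$$\Big|\frac{\partial\Phi}{\partial x}\Big|\int u\,e^{\lambda S}\,\delta^4(\Phi-\Phi(x))\sim\Big(\frac{2\pi}\lambda\Big)^{98}\sum_{r\ge0}\lambda^{-r}Z_r(x). \tag{6}$$
The ratio $\mathcal Z^1/\mathcal Z^0$ of [5] is $Z_1/(\lambda Z_0)$. The leading term is $Z_0=u\,|\partial\Phi/\partial x|\det(-H_\perp)^{-1/2}$, where $H_\perp$ is the Hessian on the slice. It does not depend on the slicing.

The $Z_r$ are formal Gaussian integrals, so groups of variables can be integrated one after another. The $1/\lambda$ terms in (2) only feed lower coefficients into higher ones, and do not affect the leading singularities.

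The $Z_r$ are also independent of the orientations of the dual faces, up to a constant phase. To see this, insert coherent states on every tetrahedron, so that each $z_{vf}$ integral becomes a matrix element of $g_{ve}^{-1}g_{ve'}$. Reversing a face is an identity between such matrix elements, given by the invariant bilinear form [2]. Each of these integrals has an analytic phase and a single nondegenerate critical point. The identity for all half-integer spins therefore holds term by term in their expansions, and so for continuous spins.

### C. Linearized critical equations

Write the Hessian as $H=-A+iB$, with $A$ and $B$ real. By (3), $A(X,X)$ is a positive combination of the $|\delta\mu|^2$ when all spins are positive. The following observation is Lemma 1 of [7].

**Lemma 1.** *If $A\ge0$, then $\ker H$ is the complexification of $\ker A\cap\ker B$.*

Indeed, $HY=0$ gives $A(\bar Y,Y)=0$, hence $AY=0$, hence $BY=0$. Terms of $dS$ proportional to $\mu$ have no first variation along $\ker A$. The zero modes of $H$ are therefore spanned by the real solutions of the linearized conditions (R), (Z), (C), (J).

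**Lemma 2.** *Take three or more nondegenerate $v_k$. Suppose a real variation satisfies the linearized (Z) and (C) in them, and (R) on their boundary tetrahedra and common tetrahedra. If all five are taken, one internal tetrahedron may be exempt from (R), and it may be null. Suppose also that (J) holds on one triangle surrounded by three of these simplices and not contained in the exempt tetrahedron. Then the variation agrees with a displacement of $x$ on these simplices, and on the $G_e$ of their non-exempt common tetrahedra.*

*Proof.* The first step is the usual reconstruction [2,3], which also holds to first order. In one simplex, (Z) says that the bivectors are $c_{ee'}N_e\wedge N_{e'}$ with $c_{ee'}$ symmetric. Scale the normals so that $\sum_eN_e=0$. Closure makes $c_{ee'}$ independent of $e'$, and so constant. The bivectors are thus those of a geometric 4-simplex.

The bivectors of a tetrahedron determine its edge vectors up to a common sign. So (R) fixes the boundary tetrahedra and matches lengths across common tetrahedra. Each edge of an exempt tetrahedron lies in a third simplex, so its length matches as well.

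Only the five bulk lengths can now vary. Parametrize them as $\ell_k^2=(P_k-x)^2+\varphi$. This is a regular change of variables, since the $P_k$ are affinely independent. A change $\delta\varphi$ deforms $v_k$ by the linear map $1+\frac12\delta\varphi\,\hat n_k\otimes\hat n_k$. The vectors of $e_{kl}$ have equal products with $\hat n_k$ and $\hat n_l$, so the gluing across $e_{kl}$ is $\omega\propto\delta\varphi\,\hat n_k\wedge\hat n_l$. Consequently
$$\Omega_{f_{IJK}}\propto\delta\varphi\,(\hat n_J-\hat n_I)\wedge(\hat n_K-\hat n_I),$$
which is a nonzero real multiple of $\delta\varphi\,b_f$. Equation (5) gives $\gamma\,\delta\varphi=0$. ∎

The single curvature mode $\varphi$ is familiar from Regge calculus [10,11]. The two lemmas show that $\ker H=T\mathcal C$ at admissible points, so (6) is well defined there.

## III. Main Results

### A. A small 4-simplex volume

Let $x_0$ lie inside the boundary tetrahedron $e_{01}$, so that $a_1=0$, and suppose all $\nu_{IJ}$ are timelike at $x_0$. Let $T$ be the volume of $e_{01}$, and let $\ell_{kl}$ be the length of its edge that contains neither $P_k$ nor $P_l$. Define
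$$\mathcal R=\frac{16V_1^3}{9T^4}\sum_{2\le k<l\le5}\frac{\ell_{kl}^2}{a_ka_l}.$$

**Theorem 1.** *The function $V_1^{1/2}Z_0$ is analytic and nonzero at $x_0$. In every spin slicing that is regular at $x_0$,*
$$\frac{Z_r}{Z_0}=\frac{(6r-1)!!}{(2r)!\,36^r}\left(\frac{\pm4i}{3(1+\gamma^2)\mathcal R}\right)^r\big(1+O(V_1)\big). \tag{7}$$
*The sign depends only on orientations. In particular, $|Z_1/Z_0|\simeq5/[18(1+\gamma^2)\mathcal R]$.*

*Proof.* By (4), $\mathcal C$ extends analytically through $a_1=0$. Work in the rest frame of $e_{01}$. There $\hat n_1=e_0/h$ with $|h|=4V_1/T$. For $J\ne1$ let $\vec q_J$ be the spatial part of $\hat n_J$, so that $\vec q_0=0$. Equation (4) becomes
$$B_{1JK}=\pm\frac{3T}\gamma a_Ja_K\Big[\vec q_J-\vec q_K+h(\hat n_J^0\vec q_K-\hat n_K^0\vec q_J)+ih\,\vec q_J\times\vec q_K\Big]\cdot\vec\sigma. \tag{8}$$

*The zero mode.* Apply Lemma 2 to $v_2,\dots,v_5$ at $x_0$. After we subtract a vector tangent to $\mathcal C$, a zero mode leaves these simplices and all spins unchanged. It only moves each tetrahedron $e_{1J}$ rigidly inside $v_1$, by some $\omega_J$ with $\omega_0=0$.

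Condition (Z) requires $\omega_J-\omega_K$ to be a complex multiple of $B_{1JK}$. The vectors $\vec q_2,\dots,\vec q_5$ are pairwise independent, so $\omega_J=\frac t2\vec q_J\cdot\vec\sigma$ with a single $t\in\mathbb C$. Equation (5) then gives $t=(1-i\gamma)s$ with $s$ real. Conversely, this variation solves all the conditions. There is thus exactly one extra zero mode, and it is tangent to every spin slice.

*The cubic term.* On a curve whose tangent is a zero mode, the third-order term of $S$ depends only on that tangent. We may therefore choose a convenient curve, with $h,t=O(\epsilon)$.

Start from $\mathcal C$ and move $e_{1J}$ inside $v_1$ by $G_J=\exp(\frac t2\vec q_J\cdot\vec\sigma)$. For the face running $J\to1\to K$, take $z_{1f}=(G_J^\dagger)^{-1}z_f$. This face contributes $j_fF(N;U^\dagger z_f,z_f)$, where $N$ is the normal of $e_{1K}$ and $U=G_J^{-1}G_K$. The part of $\ln U$ transverse to $b_f$ is $O(\epsilon^2)$, so (3) gives
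$$S=-2i\operatorname{Im}\Big[(1+i\gamma)\sum_{J<K}\ln(G_J^{-1}G_K)\cdot B_{1JK}\Big]+O(\epsilon^4).$$
By the Baker-Campbell-Hausdorff formula, up to $O(t^4)$,
$$2\ln(G_J^{-1}G_K)=\Big[t(\vec q_K-\vec q_J)-\frac{it^2}2\vec q_J\times\vec q_K-\frac{t^3}{12}(\vec q_J+\vec q_K)\times(\vec q_J\times\vec q_K)\Big]\cdot\vec\sigma.$$
The term linear in $t$ drops out of the sum by closure. The other two, contracted with the bracket in (8), give $(ht^2/2-t^3/6)|\vec q_J\times\vec q_K|^2$. Substituting $t=(1-i\gamma)s$, we obtain
$$S=\pm3iTE(1+\gamma^2)\Big(\frac{hs^2}2-\frac{s^3}3\Big)+O(\epsilon^4),\qquad E=\sum_{2\le k<l}a_ka_l|\vec q_k\times\vec q_l|^2. \tag{9}$$
In a tetrahedron $a_ka_l|\vec q_k\times\vec q_l|=\ell_{kl}/6T$. Hence $E>0$ and $TE|h|^3=\mathcal R$.

*The expansion.* Integrate out the 195 nondegenerate variables on the slice. This leaves a one-dimensional integral with an analytic amplitude, nonzero at leading order, and an analytic action $W=W_2s^2/2+W_3s^3/6+\dots$. The coefficient $W_2$ vanishes on $h=0$, and (9) gives the leading terms of $W_2$ and $W_3$. Thus $Z_0$ is $|h|^{-1/2}$ times a nonzero analytic function.

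At order $\lambda^{-r}$, the highest power of $1/W_2$ comes only from $2r$ cubic vertices. Their Gaussian average is
$$\frac{(6r-1)!!}{(2r)!\,36^r}\Big(-\frac{W_3^2}{W_2^3}\Big)^r,$$
and inserting (9) gives (7). ∎

The numerical factors in (7) are those of the Airy expansion, as expected for two coalescing saddles [16]. The geometry enters only through $\mathcal R$. The first correction overtakes the leading order when $V_1$ is of order $\lambda^{-1/3}$.

### B. Uneven volumes and the integral over the bulk vertex

Now let $m=2,3$ or $4$ volumes vanish together, so that $x$ approaches a boundary triangle, edge or vertex. The last case is the one where $SD_V$ approaches its maximum $2V/5$.

Call the indices $1,\dots,m$ *small*, and put $a_k=d\,\alpha_k$ for them, with $\sum\alpha_k=1$. Let $\theta\in\mathbb R^3$ collect the angles $\alpha$ and the position along the face. Then $d^4x\propto d^{m-1}\,\mathrm dd\,\mathrm d\theta$.

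Fix $\theta_0$ at which the $\alpha_k$ and the remaining $a_k$ are positive and all limiting normals are timelike. Section II B shows that such points exist. By (4), $\mathcal C$ has an analytic parametrization $y(\theta,d)$ through $d=0$. It is an immersion, because the normals determine $\alpha_k/\alpha_l$, $d\alpha_k/a_l$ and $a_k/a_l$ for small, mixed and non-small pairs respectively.

**Theorem 2.** *The following hold near $(\theta_0,0)$.*

*(a) For $m=2$,*
$$Z_0\,d^4x=\mathcal F(\theta,d)\,\mathrm d\theta\,\frac{\mathrm dd}d,$$
*with $\mathcal F$ analytic and nonzero. Hence $|Z_0|\asymp d^{-2}$, and $\int|Z_0|\,d^4x$ over the admissible region is infinite.*

*(b) For $m=2$ and any smooth cutoff $\chi$ supported close enough to $y(\theta_0,0)$,*
$$\int\chi\,u\,e^{\lambda S}=\Big(\frac{2\pi}\lambda\Big)^{98}\Big[\ln\lambda\int\chi(y(\theta,0))\,\mathcal F(\theta,0)\,\mathrm d\theta+O(1)\Big]. \tag{10}$$

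*(c) $|Z_0|\gtrsim d^{-3}$ for $m=3$, and $|Z_0|\gtrsim d^{-7/2}$ for $m=4$.*

*Proof.* **Step 1: zero modes at $d=0$, and part (c).** A triangle with three small indices has zero spin at $d=0$. If $k$ and $l$ are small, every other triangle of $e_{kl}$ has $b_f=\pm\hat b$, where $\hat b$ is the unit bivector along $n_k\wedge n_l$. Consider these variations:

1. any change of the three spinors of a triangle with zero spin;
2. a motion of the normal of $e_{kl}$ in the plane of $\hat b$;
3. the change $\delta G_{e_{kl}}=(1-i\gamma)s\,\hat b/2$, with $s$ real.

They preserve (R), (Z) and (C) for all triangles of nonzero spin. They also satisfy (5) on every triangle, because $\hat b\cdot b_f$ is real for $f\subset e_{kl}$. So they are zero modes of $H$.

Their span has dimension $6\binom m3+2\binom m2$. It meets $T\mathcal C$ only along the $m-1$ angles, since the other tangent vectors move other normals. The corank of $H_\perp$ is therefore at least $10$ for $m=3$ and at least $33$ for $m=4$. Its determinant vanishes at least to these orders in $d$.

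The measure (2) contributes $d^{4\binom m3}$, and the Jacobian contributes $d^{1-m}$. The resulting exponents are $4-2-5=-3$ and $16-3-33/2=-7/2$. This proves (c).

From now on $m=2$, $e=e_{12}$, and $X$ is variation 3 with $s=1$.

**Step 2: a rigidity statement.** *If a real vector $Y=sX+dY_1$ solves the linearized conditions modulo $d^2$, then $s=0$ and $Y_1\in T\mathcal C+\mathbb RX$.*

Apply Lemma 2 to $v_3,v_4,v_5$ and the triangle $f_{345}$. On these simplices $Y$ is a displacement of $x$ of order $d$. Subtract the corresponding tangent vector of $\mathcal C$. This vector is analytic in $d$, and at $d=0$ it is a multiple of $\partial_\alpha$. Now $v_3,v_4,v_5$ and all spins are unchanged modulo $d^2$.

As in Section III A, the tetrahedra $e_{1K}$ with $K=0,3,4,5$ move rigidly in $v_1$. They do so by $\omega_K=d\,t_1\,n_1\wedge\hat n_K$, and (5) on $f_{134}$ gives $\operatorname{Im}[(1+i\gamma)t_1]=0$.

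The boundary triangle $f_{012}$ is fixed. So the normal of $e$ in $v_1$ can only be boosted along $\hat b$, by some rapidity $\eta_1$. Define $t_2$ and $\eta_2$ in the same way in $v_2$. The form of $\delta G_e$ gives $\eta_2-\eta_1=s+O(d)$.

Use the rest frame of $e$, with $\hat b=\sigma_3$. Let $\vec p\ne0$ be the projection of $\hat n_3$ onto the plane of $f_{012}$. Since $B_{123}\propto n_1\wedge n_2-\nu_{12}\wedge\hat n_3$,
$$b_{f_{123}}=\pm(\vec e_3+d\varrho\,\vec p)\cdot\vec\sigma+O(d^2),\qquad\varrho\in\mathbb R\setminus\{0\}.$$
The transverse part of $n_1\wedge\hat n_3$ is $n_1^0\,\vec p+in_1^3\,\vec e_3\times\vec p$. Here the component $n_1^3$ is nonzero, because $n_1$ is not parallel to $\nu_{12}$.

By (Z), the moved bivector of $f_{123}$ must contain the moved normal of $e$. That is, $[\omega_3-\eta_1\sigma_3/2,\,b_{f_{123}}]$ must be Hermitian. At order $d$ this reads
$$\operatorname{Re}\Big[t_1\big(n_1^0\,\vec p+in_1^3\,\vec e_3\times\vec p\big)+\tfrac12\eta_1\varrho\,\vec p\Big]=0.$$
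The component along $\vec e_3\times\vec p$ gives $\operatorname{Im}t_1=0$. Together with (5) and $\gamma\ne0$, this gives $t_1=0$. The component along $\vec p$ then gives $\eta_1=O(d)$. Likewise $t_2=0$ and $\eta_2=O(d)$, so $s=0$.

It follows that the subtracted tangent vector is $O(d)$. What remains of $Y/d$ is a motion of $N_e$ along $\hat b$, which is a multiple of $\partial_\alpha$, and a change $\delta G_e\propto\hat b$. By (5) on $f_{123}$, the latter is a multiple of $X$. This proves the statement.

**Step 3: the reduced action, and part (a).** Step 2 with $s=0$ shows that $\ker H$ at $d=0$ is spanned by $T\mathcal C$ and $X$. Choose coordinates $(\theta,d,s,w)$ with $w\in\mathbb R^{195}$, such that $w=0$ is the point $y(\theta,d)$ with $G_e$ replaced by $\exp[(1-i\gamma)s\hat b/2]$. The block $H_{ww}$ is invertible.

The set $w=s=0$ is $\mathcal C$. The set $w=d=0$ also satisfies (R), (Z), (C), (J) with $S=0$, since $G_e$ then preserves all four bivectors of $e$. So two critical manifolds cross here.

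Let $w_*$ be the complex solution of $\partial_wS=0$. The analytic function $W=S|_{w_*}$ vanishes to second order on both $s=0$ and $d=0$. Therefore
$$W=-\tfrac12Q(\theta,d,s)\,d^2s^2$$
with $Q$ analytic.

We claim that $\operatorname{Re}Q>0$ at $d=s=0$. Along $s=0$ let $Y=\partial_s+\partial_sw_*=X+O(d)$. Then $HY=O(d^2)$ and $A(\bar Y,Y)=d^2\operatorname{Re}Q$. Suppose $\operatorname{Re}Q$ vanished at $d=0$. The variations $\delta\mu$ along $\operatorname{Re}Y$ and $\operatorname{Im}Y$ are analytic in $d$, so they would be $O(d^2)$. Then $AY$ and $BY$ would both be $O(d^2)$, and $\operatorname{Re}Y$ would contradict Step 2 with $s=1$.

Since $\det(-H_\perp)=Qd^2\det(-H_{ww})$, part (a) follows with $\mathcal F=u\,[Q\det(-H_{ww})]^{-1/2}$.

**Step 4: part (b).** Stationary phase with parameters [15, Theorem 7.7.12] applies because $\operatorname{Re}S\le0$ and $H_{ww}$ is invertible. It gives the $w$ integral as
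$$(2\pi/\lambda)^{195/2}\big[\psi\,e^{\lambda W}+O(1/\lambda)\big],$$
uniformly in $(\theta,d,s)$. Here $\psi$ is smooth, and equals $\chi u\det(-H_{ww})^{-1/2}$ at real critical points.

Replace $\psi$ and $Q$ by their values at $d=s=0$. Since $\operatorname{Re}Q>0$, the error is bounded by a multiple of $\iint(|d|+|s|)e^{-C\lambda d^2s^2}$ for some $C>0$, which is $O(\lambda^{-1/2})$. Finally,
$$\iint_{[-1,1]^2}e^{-\lambda Qd^2s^2/2}\,\mathrm dd\,\mathrm ds=4\int_0^1e^{-\lambda Qv^2/2}\ln\frac1v\,\mathrm dv=\sqrt{\frac{2\pi}{\lambda Q}}\,\big(\ln\lambda+O(1)\big).$$
This gives (10). ∎

The coefficient of $\ln\lambda$ is nonzero if $\chi\ge0$ has small support and is positive at $y(\theta_0,0)$. By contrast, a neighborhood of a compact set of admissible points contributes only $O(\lambda^{-98})$. So a small patch at a boundary triangle eventually outweighs any such part of the interior. Logarithms of this kind are typical of normal crossings in a phase [17].

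### C. A close-to-null tetrahedron normal

The normal $\nu_{kl}$ becomes null at two values of $a_k/a_l$ whenever $n_k$ and $n_l$ lie in the same time cone. Every boundary has such a pair. Let $x_0$ be an interior point where exactly one tetrahedron $e$ is null and all others are spacelike. In the formulas we label it $e_{12}$.

The function (1) is homogeneous of degree zero in $N$. We may therefore use the projective normal
$$N_e=oo^\dagger+\rho\,\mathrm{diag}(0,1),\qquad o^\dagger=(1,p),$$
which stays finite at the null wall $\rho=0$. On $\mathcal C$, $\rho=\det N_e$ has a simple zero at the wall. It is comparable to the distance from the wall and to the parameter $R_n$ of [5].

At $x_0$ we have $b_fo=\pm o$ for the four triangles of $e$. Orient their dual faces so that the sign is $+$, which ensures $o^\dagger z_f\ne0$. Put $\Delta=\sum_{f\subset e}\kappa_fj_f$.

**Theorem 3.** *The function $\rho^{-1/2}Z_0$ is analytic and nonzero at $x_0$. For every spin slicing regular at $x_0$, there is an analytic function $\Sigma(x)$ such that*
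$$\frac{Z_r}{Z_0}=\binom{1/2}{2r}(2r-1)!!\,\frac{\Sigma^r}{\rho^{2r}}+O(\rho^{1-2r}). \tag{11}$$

*(a) For the slicing of [5], $\operatorname{Re}\Sigma(x_0)>0$. Hence $|Z_r|\asymp\rho^{1/2-2r}$ for all $r$.*

*(b) If $\Delta$ is one of the fixed combinations, then $\Sigma=0$ on the wall. Hence $Z_1=O(\rho^{-1/2})$, which is integrable.*

*Proof.* **Step 1: the action near the wall.** For a triangle of $e$, write $z=z_{1f}$ and $z'=z_{2f}$, with components $z^{(1)},z^{(2)}$. Define
$$L=z^{(1)}+pz^{(2)},\quad\zeta=z^{(2)}/L,\qquad L'=z'^{(1)}+p'z'^{(2)},\quad\zeta'=z'^{(2)}/L'.$$
Parametrize $G_e$ by complex numbers $(p',w,\beta)$, requiring that $y=G_e^\dagger z'$ satisfy
$$o^\dagger y=wL',\qquad y^{(2)}=w^{-1}(z'^{(2)}+\beta L').$$
Put $\tilde\zeta=w^{-2}(\zeta'+\beta)$ and $\ln w=(1+i\gamma)s+i\tau/2$, with $s,\tau$ real. Then, exactly,
$$\begin{aligned}F={}&i\tau+2i\operatorname{Im}\Big[(1-i\gamma)\ln\frac{L'}L\Big]+2\ln(1+\rho\bar\zeta\tilde\zeta)\\&-(1-i\gamma)\ln(1+\rho|\zeta|^2)-(1+i\gamma)\ln(1+\rho|\tilde\zeta|^2).\end{aligned}\tag{12}$$
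Thus $S=S_0+\rho\Lambda$, with both functions analytic across the wall and $S_0$ independent of $(\rho,s,\beta)$.

At $\rho=0$ we have $\operatorname{Re}\Lambda=-\sum_fj_f|\tilde\zeta_f-\zeta_f|^2$. Varying $(s,\beta)$ gives $\delta\tilde\zeta_f=-2(1+i\gamma)\zeta_f\,\delta s+\delta\beta$. The $\zeta_f$ are not all equal, because the triangles of $v_1$ are not parallel. So the Hessian of $\Lambda$ in the three real variables $(s,\beta)$ has negative definite real part, and is invertible.

In (2), the measure $dN_e$ is proportional to $\rho^{-2}\,\mathrm d\rho\,\mathrm d^2p$. Each of the eight factors $1/z^\dagger Nz$ belonging to $e$ contributes $\rho^{1/2}$. Hence $u$ is $\rho^2$ times a nonzero analytic function. Integrating over $(s,\beta)$, with large parameter $\lambda\rho$, leaves
$$\lambda^{-3/2}\,e^{\lambda(S_0+\rho\Lambda_*)}\sum_{l\ge0}\lambda^{-l}\rho^{1/2-l}c_l. \tag{13}$$
The critical value $\Lambda_*$ and the $c_l$ are analytic across the wall, and $c_0\ne0$.

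**Step 2: the remaining Hessian.** Let $H'$ be the Hessian of $S_0+\rho\Lambda_*$ at $x_0$. It equals the restriction of $H$ to $\delta s=\delta\beta=0$. Its real part $-A'\le0$ comes only from the other tetrahedra, so $A'X=0$ imposes (R) everywhere except on $e$.

In differentiating (12), terms of order $\rho(\tilde\zeta-\zeta)$ can be dropped, since their first variation vanishes at $x_0$. The spinor equations then give (Z) in both $v_1$ and $v_2$. We also find
$$\partial_pS=-(1-i\gamma)\sum_f\frac{\kappa_fj_f\zeta_f}{1+\rho|\zeta_f|^2},\qquad\partial_\tau S=i\sum_f\kappa_fj_f\frac{1-\rho|\zeta_f|^2}{1+\rho|\zeta_f|^2}. \tag{14}$$
In the basis formed by $o$ and $(0,1)^T$,
$$b_{1ef}=\frac1{1+\rho|\zeta|^2}\begin{pmatrix}1-\rho|\zeta|^2&2\bar\zeta\\2\rho\zeta&\rho|\zeta|^2-1\end{pmatrix}.$$
So the vanishing of (14) is condition (C) for $e$ in $v_1$. The $p'$ and $\tau$ equations give (C) in $v_2$ in the same way, to first order.

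Lemma 2, with $e$ exempt, now yields the following.

(∗) *Let $X$ be real with $A'X=0$. Suppose it satisfies the linearized equations of all variables other than $\rho$ and the spins, and (J) on one internal triangle outside $e$. Then $X\in T\mathcal C+\mathbb R\partial_\tau$. If (J) also holds on one internal triangle of $e$, then $X\in T\mathcal C$.*

The last sentence follows from the term $i\tau$ in (12). By Lemma 1, $H'$ is invertible on the slice.

**Step 3: the expansion.** The rest of the stationary phase expansion applies differential operators to the amplitude in (13). Their coefficients are analytic in $x$ across the wall.

Let $\Sigma(x)$ be the $\rho\rho$ entry of minus the inverse Hessian on the slice. The operator at order $\lambda^{-k}$ has order $2k$, and its $\partial_\rho^{2k}$ term is $(\Sigma/2)^k\partial_\rho^{2k}/k!$. Acting on the $l$-th term of (13), it produces at worst $\rho^{1/2-l-2k}$. For $k+l=r$, the most singular contribution has $l=0$. This proves (11) and the statement about $Z_0$.

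**Step 4: the two slicings.** Let $Y$ solve $H'Y=-\mathrm d\rho$ on the slice. Then $\Sigma=\mathrm d\rho(Y)$ and $\operatorname{Re}\Sigma=A'(\bar Y,Y)\ge0$.

Suppose $\operatorname{Re}\Sigma=0$ in the slicing of [5]. Then $A'Y=0$. The vector $X=\operatorname{Im}Y$ is nonzero, and satisfies all linearized equations except those of $\rho$ and of the four fixed spins. The six free triangles are $P_kP_lP_6$ with $k,l\le4$, and any internal tetrahedron contains one or three of them. By (∗), $X$ lies in $T\mathcal C$. This is impossible for a nonzero vector in the slice, which proves (a).

For (b), equation (14) gives
$$H'(\partial_\tau,\cdot)=i(\mathrm d\Delta-2D\,\mathrm d\rho),\qquad D=\sum_f\kappa_fj_f|\zeta_f|^2.$$
On $\mathcal C$ we have $\Delta=2D\rho+O(\rho^2)$, so regularity of the slicing implies $D\ne0$. On the slice $\mathrm d\Delta=0$, so $Y\propto\partial_\tau$ and $\Sigma=\mathrm d\rho(Y)=0$. The same holds at nearby points of the wall. Thus $\Sigma=O(\rho)$, and (11) gives (b). ∎

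Slicings of type (b) exist whenever $D\ne0$. This is automatic when three of the $\kappa_f$ agree, because closure then makes $\pm D$ a weighted variance of the corresponding $\zeta_f$.

The exact exponents behind the fits of [5] are therefore $1/2$ and $-3/2$. The leading terms in (11) are what one obtains by averaging $\rho^{1/2}$ over a Gaussian of variance $\Sigma/\lambda$. So the dominant next-to-leading effect measures how far the chosen slice lets $\Delta$ fluctuate.

## IV. Summary

We have replaced the three numerical criteria of [5] by analytic statements valid for all spacelike boundaries and all $\gamma>0$.

First, a small 4-simplex produces one extra zero mode with a cubic action. This fixes the singularity of every order of the expansion, with the explicit coefficient (7).

Second, when several volumes vanish together, the leading order grows at least as $d^{-2}$, $d^{-3}$ or $d^{-7/2}$, and the first exponent is exact. Hence $Z_0$ is not integrable over the bulk vertex, and more Monte Carlo samples cannot make that integral converge absolutely. The spinfoam integral localized near a boundary triangle is finite, and has the logarithmic asymptotics (10).

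Third, a null tetrahedron suppresses the leading order as $\rho^{1/2}$. The non-integrable next-to-leading term seen in [5] disappears when the signed sum of the four spins of that tetrahedron is held fixed.

These results are local. They concern the zero Poisson mode near the uniformly oriented flat critical points and their limits, and do not evaluate the complete state sum. In particular, we have not excluded cancellations between the logarithms from different patches, or against other sectors. At boundary edges and vertices we have proved only lower bounds.
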